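\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand\gd{\mathfrak{D}}
\newcommand\cc{\mathcal{C}}
\newcommand\cg{\mathcal{G}}
\newcommand\ce{\mathcal{E}}
\newcommand\cf{\mathcal{F}}
\newcommand\oo{\mathcal{O}}
\newcommand\au{\underline{A}}
\newcommand\af{\mathbb{A}}
\newcommand\p{\mathbb{P}}
\newcommand\z{\mathbb{Z}}
\newcommand\gm{\mathbb{G}_m}
\newcommand\sh{SH^{S^1}(k)}
\newcommand\sm{\setminus}
\DeclareMathOperator\map{map}
\DeclareMathOperator\spe{Spec}

\begin{document}

\title{Gersten weight structures via linear projections; a short proof of the splitting of Cousin complexes and of the functoriality of coniveau spectral sequences}
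\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bondarko's theorem on the Gersten weight structure for motivic pro-spectra over a perfect field $k$. The theorem includes the $\sh$-functoriality of coniveau spectral sequences, their description through the homotopy $t$-structure, and the splitting of Cousin complexes of semi-local and primitive schemes. Our proof uses no transfers, no orientations, no presentation lemma and no stable connectivity theorem. These are replaced by two dimension counts. The argument works in $\sh$ for all perfect $k$ and all primitive schemes. Hence it also removes two restrictions from the original theorem and confirms a conjecture stated alongside it.
\end{abstract}

\tableofcontents

\section*{Introduction}

In \cite{b13} M.~Bondarko embedded the compact objects of $\sh$, for a perfect field $k$, into a category $\gd$ of pro-spectra, and proved the following theorem (see Theorems 3.3.1 and 3.4.1, Propositions 4.2.1 and 4.3.1, Corollary 4.4.3, and \S\S6.1--6.3 of that paper).

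\begin{enumerate}
\item[(A)] There is a weight structure on $\gd$ whose heart consists of the retracts of products of pro-spectra of function fields. Coniveau towers are weight Postnikov towers for it.

\item[(B)] For any cohomology theory $H$ on compact motivic spectra, the coniveau spectral sequence extends to all these spectra and is functorial from $E_2$ on. For a representable $H$ it agrees from $E_2$ on with the spectral sequence of the homotopy $t$-structure.

\item[(C)] If $k$ is infinite and $S$ is essentially smooth, affine and semi-local, then the pro-spectrum of $S$ is a direct summand of that of any dense pro-open subscheme. The same holds for cohomology, and the Cousin complex of $S$ splits.

\item[(D)] All this remains true for $SH(k)$, $SH^+(k)$ and $MGL$-modules. In the last two cases $k$ may be finite in (C), and $S$ may be primitive.
\end{enumerate}

Our purpose is to prove (A)--(D) by simpler means; see Theorems \ref{tgw}, \ref{tds}, \ref{tcoh}, \ref{tcomp} and \ref{tvar}. We obtain (C) in $\sh$ itself for every perfect $k$ and for both classes of schemes. In particular, the conjecture in Remark 6.1.3(3) of \cite{b13} holds, with no assumption on sums of squares in $k$.

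The proof in \cite{b13} depends on several substantial theories. For semi-local schemes it quotes Morel's connectivity theory \cite{mor} and the effacement theorem of \cite{chk}, which rests on Gabber's presentation lemma. For primitive schemes it takes a different road. It passes to homotopy modules, shows that they are orientable, gives them transfers by a theorem of D\'eglise \cite{dor}, and applies acyclicity theorems of Voevodsky and Walker \cite{wal}. The formal part involves pro-model structures, the theory of weight complexes, and ``nice dualities''. The expanded version \cite{b18} has the same architecture, and we know of no other proof.

We replace both geometric arguments by Proposition \ref{pmove}. It says that for a dense open $U$ in a smooth affine $X$, the map $X_+\to X/U$ vanishes on an open subset of $X\times\af^1$ that surjects onto $X$. To prove this we do not choose a linear projection of $X$, but work over the space of all projections. A primitive scheme lifts to the resulting open set by its very definition. After this, connectivity is needed only over fields, where it follows from the bound on Nisnevich cohomological dimension. The heart is computed from a single long exact sequence. Thus the motivic input for (A)--(C) is limited to the foundations in \cite{mv}, which we list in \S\ref{snot}. We use no result of \cite{b13} or \cite{b18}, and we prove everything we need on weight structures.

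Many of the ideas are borrowed. The use of weights on pro-objects is due to Bondarko \cite{bger,b13}. So are the induction in Theorem \ref{tgw}(1) and the statements of \S\ref{stow} (see also \cite{bws}). Proposition \ref{pws} is essentially the dual of a theorem of Pauksztello \cite{pau}. Pro-objects of motivic $\infty$-categories appear in \cite{dgen} and \cite{bach}. Fibring into curves and moving a section to infinity is the method of Quillen and Gabber; see \cite{chk} and \cite{mor}. Lemma \ref{lfield}(2) is a form of Morel's weak connectivity lemma. Walker \cite{wal} saw that primitivity suffices for general position arguments in the presence of transfers. Panin \cite{pan} proved the semi-local case of Corollary \ref{cmove} over any field by means of nice triples, and our treatment of finite fields is a one-dimensional case of his covering trick. We know no reference for the primitive case of that corollary. Lastly, the comparison of spectral sequences in (B) originates with Bloch--Ogus, Deligne and Paranjape \cite{bo,par}.

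The text is arranged as follows. All the geometry is in \S\ref{sprel}, and \S\ref{sws} is purely formal. In \S\ref{sger} we combine the two to get the Gersten weight structure and the direct summand results. In \S\ref{scoh} we pass to cohomology, and in \S\ref{svar} to the other motivic categories.

\section{Preliminaries: pro-schemes, linear projections, and connectivity}\label{sprel}

In \S\ref{snot} and \S\ref{spro} we fix notation and compute the layers of the coniveau tower. The moving argument occupies \S\ref{smove} and \S\ref{sprim}. Function fields are treated in \S\ref{sfield}.

\subsection{Notation and conventions}\label{snot}

The field $k$ is perfect, and varieties are separated. In a stable $\infty$-category we write $\map(M,N)$ for the mapping spectrum and $[M,N]$ for its $\pi_0$. A spectrum is \emph{connective} if its negative homotopy groups vanish.

We view $\sh$ as the $\infty$-category of $\af^1$-invariant Nisnevich sheaves of spectra on smooth $k$-varieties. We write $X_+$ for the suspension spectrum of $X$, and $X/U$ for the cofibre of $U_+\to X_+$. The category $\cc$ of compact objects is the thick subcategory generated by the $X_+$. We take the following facts from \cite[\S\S2.3, 3.1, 3.2]{mv}.

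\begin{enumerate}
\item[(F1)] A presheaf is a Nisnevich sheaf if and only if it sends $\emptyset$ to $0$ and elementary distinguished squares to cartesian squares. In particular, if $X'\to X$ is \'etale and is an isomorphism over a closed $Z\subset X$, then $X'/(X'\sm Z)\cong X/(X\sm Z)$.

\item[(F2)] The Nisnevich cohomological dimension of a noetherian scheme is at most its Krull dimension. Nisnevich cohomology commutes with cofiltered limits of such schemes along affine maps, and descent spectral sequences of varieties converge.

\item[(F3)] The $\af^1$-localization of a presheaf $F$ is $|F(-\times\Delta^\bullet)|$.

\item[(F4)] For a smooth closed $Z\subset X$, the object $X/(X\sm Z)$ is the Thom spectrum of the normal bundle, naturally in open subsets of $X$.
\end{enumerate}

Put $T=\af^1/\gm$ and $M\{j\}=M\wedge T^{\wedge j}[-j]$. The map $\af^1_+\to T$ is zero, since $\af^1$ contracts to $1\in\gm$. Hence $X_+\{j\}$ is a retract of $(X\times\gm^j)_+$. Let $\cg$ be the set of all $X_+\{j\}$ with $X$ smooth and connected and $j\ge0$.

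Our category of \emph{pro-spectra} is $\gd=\operatorname{Pro}(\cc)$. We recall its formal properties \cite[\S5.3.5]{htt}, \cite[Proposition 1.1.3.6]{ha}. It is stable, has all limits, and contains $\cc$ as a full stable subcategory. Each of its objects or morphisms is a cofiltered limit of objects or morphisms of $\cc$. A functor from $\cc$ to a category with cofiltered limits extends uniquely to a functor on $\gd$ preserving these limits; this applies to $\{j\}$. For $C\in\cc$ the functor $\map(-,C)$ turns cofiltered limits into colimits, and hence products into sums.

\begin{rema}
The category $\gd$ of \cite{b13} comes from a complete stable $\infty$-category that is cogenerated by the full subcategory $\cc$ of cocompact objects. So it is equivalent to the homotopy category of our $\gd$.
\end{rema}

\subsection{Pro-schemes and their coniveau towers}\label{spro}

A \emph{pro-scheme} is an intersection $Y$ of open subsets of a smooth variety $X$, that is, a subset stable under generization. We set $Y_+=\varprojlim U_+\in\gd$, where $U$ runs over the open neighbourhoods of $Y$. A function field $K$ is regarded as the generic point of a smooth model, and gives an object $K_+$.

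As in \cite{b13}, we also allow arbitrary disjoint unions, whose pro-spectra are the corresponding products. Our assertions pass to such products (see Proposition \ref{pws}(2)), so in the proofs we take $X$ connected.

Three rules will be used.

\emph{Continuity.} If $Y=\bigcap Y_i$ is a filtered intersection of pro-schemes, then $Y_+=\varprojlim Y_{i+}$. Indeed, given an open $U\supset Y$, some $Y_i$ misses the finitely many generic points of $X\sm U$, and then $Y_i\subset U$.

\emph{Excision.} We have $Y/(Y\cap Y')\cong(Y\cup Y')/Y'$. This follows from the case of open sets by continuity.

\emph{Purity.} Let $Z$ be the trace on $Y$ of a smooth closed subvariety of a neighbourhood of $Y$, and let the normal bundle be trivial of rank $c$ near $Z$. Then (F4) and continuity give $Y/(Y\sm Z)\cong Z_+\{c\}[c]$.

Write $Y^{(p)}$ for the set of points of $Y$ of codimension $p$, and $Y_p$ for the pro-scheme of points of codimension at most $p$. The objects $Y_{p+}$ form the \emph{coniveau tower} of $Y_+$.

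\begin{lem}\label{lcon}
$Y_p/Y_{p-1}\cong\prod_{x\in Y^{(p)}}k(x)_+\{p\}[p]$.
\end{lem}
\begin{proof}
By continuity, the left side is the limit of the $Y_p/(Y_p\sm F)$ over the finite sets $F\subset Y^{(p)}$. By excision, the natural map $Y_p/(Y_p\sm F)\to\prod_{x\in F}Y_p/(Y_p\sm x)$ is invertible. Excision also lets us replace $Y_p$ by $\spe\oo_{X,x}$ in the factor indexed by $x$. The closure of $x$ is generically smooth because $k$ is perfect, so purity applies.
\end{proof}

\subsection{The universal linear projection}\label{smove}

\begin{lem}\label{lcurve}
Let $\ell:C\to\af^1_B$ be an \'etale morphism of smooth varieties. Let $D\subset C$ be a closed subscheme that is finite over $B$, and let $s:B\to D$ be a section. Then the set $W$ of points of $B$ over which $\ell$ is injective on the geometric fibre of $D$ is open, and the map $W_+\to C/(C\sm D)$ given by $s$ is zero.
\end{lem}
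\begin{proof}
The map $D\to\af^1_B$ is finite and unramified. So the complement of the diagonal in $D\times_{\af^1_B}D$ is closed, and its image $B\sm W$ is closed too. We may now assume $B=W$. Then $D\to\af^1_B$ is a finite monomorphism, hence an isomorphism onto a closed subscheme $D'$. Being finite over $B$, this subscheme is closed in $\p^1_B$.

Since $D$ is a section of the \'etale map $\ell^{-1}(D')\to D'$, the set $\ell^{-1}(D')\sm D$ is closed in $C$. After removing it we obtain from (F1) that
$$C/(C\sm D)\cong\p^1_B/(\p^1_B\sm D').$$
The section $\ell s$ is homotopic to $1$ inside $\af^1_B$, and $1$ is homotopic to $\infty$ inside $\p^1_B\sm 0$. The section $\infty$ misses $D'$.
\end{proof}

\begin{pr}\label{pmove}
Let $U$ be a dense open subset of a smooth connected affine variety $X$. Then there is an $f\in\oo(X)[t]$ whose coefficients generate the unit ideal and such that, for $W_f=\{f\neq0\}\subset X\times\af^1$, the composite $W_{f+}\to X_+\to X/U$ is zero.
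\end{pr}
\begin{proof}
We may assume $d=\dim X\ge1$. Fix a closed embedding $X\subset\af^N$ and put $Z=X\sm U$. Let $B\cong X\times\af^{dN}$ be the variety of triples $b=(x,\pi,\ell)$, where $x\in X$, and $\pi:\af^N\to\af^{d-1}$ and $\ell:\af^N\to\af^1$ are linear maps. Define closed subschemes $D\subset C\subset B\times X$, with $D$ reduced, by
$$C=\{(b,y):\pi(y)=\pi(x)\},\qquad D=\{(b,y)\in C: y\in Z\text{ or }y=x\}.$$
The forms $\ell$ give a map $C\to\af^1_B$, and $y=x$ gives a section $s:B\to D$. Call a geometric point $b$ \emph{good} if
\begin{enumerate}
\item[(a)] $\pi$ has no zero on the set $Z_\infty\subset\p^{N-1}$ of points of $Z$ at infinity;
\item[(b)] $(\pi,\ell)$ is bijective on the tangent space $T_yX$ for each $y\in D_b$;
\item[(c)] $\ell$ is injective on $D_b$.
\end{enumerate}

\emph{Step 1: the good points form an open set $W$, and $W_+\to X/U$ is zero.} Condition (a) is open. Where it holds, $D$ has no points at infinity; so it is proper and affine, and therefore finite, over the base. Consequently (a) and (b) together define an open set. Restrict to it, and replace $C$ by the \'etale locus of $C\to\af^1_B$, which contains $D$ by (b). Lemma \ref{lcurve} shows that $W$ is open and that $s:W_+\to C/(C\sm D)$ is zero. Now compose with the map $C/(C\sm D)\to X/U$ given by $(b,y)\mapsto y$.

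\emph{Step 2: $W$ surjects onto $X$.} Fix a geometric point $x$. A general $\pi$ is surjective on $T_xX$, and it satisfies (a) because $\dim Z_\infty\le d-2$.

For $y\in Z\sm x$, the maps $\pi$ killing $y-x$ form a linear space of codimension $d-1$. Its general member is surjective on $T_yX$, since the image of $T_yX$ modulo $y-x$ has dimension at least $d-1$. So the $\pi$ that kill $y-x$ and are not surjective on $T_yX$ have codimension at least $d$. As $\dim Z<d$, a general $\pi$ is surjective on $T_yX$ for every $y$ in the finite set $D_b$.

For such a $\pi$, conditions (b) and (c) only require $\ell$ to be non-zero on finitely many non-zero vectors. Hence they can be met.

\emph{Step 3: passage to one variable.} Put $r=dN$, and let $f_1,\dots,f_m\in\oo(X)[t_1,\dots,t_r]$ be equations of $B\sm W$. By Step 2 the coefficients of $\sum_i t_{r+i}f_i$ generate the unit ideal. For $e\gg0$ the substitution $t_i=t^{e^i}$ keeps the monomials of this polynomial distinct; let $f$ be the result. The same substitution defines an $X$-morphism $W_f\to W$.
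\end{proof}

\subsection{Primitive and semi-local schemes}\label{sprim}

\begin{defi}
Let $S$ be a connected pro-scheme that is a filtered intersection of affine open sets. It is \emph{semi-local} if it consists of the generizations of finitely many points. It is \emph{primitive} if every polynomial over $\oo(S)$ whose coefficients generate the unit ideal takes an invertible value at some point with coordinates in $\oo(S)$. The same terms apply to disjoint unions of such $S$.
\end{defi}

\begin{coro}\label{cmove}
Let $U\subset X$ be as in Proposition \ref{pmove}, and let $S\subset X$ be primitive or semi-local. Then $S_+\to X/U$ is zero.
\end{coro}
\begin{proof}
It is enough to lift $S_+\to X_+$ to $W_{f+}$. If $S$ is primitive, then $f(a)$ is a unit for some $a\in\oo(S)$, and $a$ is a section of $W_f\to X$ near $S$. If $S$ is semi-local and $k$ is infinite, a general $a\in k$ will do.

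There remains the case of a finite $k$. Enlarging $S$, we assume that its closed points are closed in $X$. The reduced scheme $D=\p^1_X\sm W_f$ is finite over $X$ and contains the section $\infty$. Its fibres over the closed points of $S$ project onto a set $\Sigma\subset\p^1_k$ of, say, $m$ closed points. Choose $n\ge2$ so that $\af^1_k$ has at least $m$ closed points of each degree $\ge n$.

Over the semi-local ring of $\p^1_k$ at $\Sigma$ choose a monic polynomial of degree $n+1$ whose reduction at $\infty$ has irreducible factors of degrees $1$ and $n$, and whose other reductions are irreducible. Adjoining a root gives a finite \'etale cover $V'\to V$ of a neighbourhood $V$ of $\Sigma$. The preimage $\Sigma'$ of $\Sigma$ consists of a rational point $c$ over $\infty$ and of $m$ points of degree $\ge n$. So $\Sigma'$ admits a closed embedding into $\af^1_k$. By the Chinese remainder theorem this embedding extends to a function $\ell$ whose differential has no zero on $\Sigma'$. After shrinking $V$, the map $\ell:V'\to\af^1$ is \'etale.

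Since $D$ is finite over $X$, there is a neighbourhood $B$ of $S$ over which $D$ lies in $B\times V$. Apply Lemma \ref{lcurve} to $C=B\times V'$, to the preimage of $D$ in $C$, and to the section $c$. The resulting open set contains the closed points of $S$, and hence $S$. Projecting from $C$ to $\p^1_X$, we see that $\infty:S_+\to\p^1_X/W_f$ is zero. Thus $\infty:S_+\to(\p^1_X)_+$ lifts to $W_{f+}$, and this is the required lift.
\end{proof}

\subsection{Connectivity over function fields}\label{sfield}

\begin{lem}\label{lfield}
Let $K/k$ be a function field.

1. $K_+\{j\}$ is a retract of $K(t_1,\dots,t_j)_+$.

2. The spectrum $\map(K_+\{j\},g)$ is connective for all $j\ge0$ and $g\in\cg$.
\end{lem}
\begin{proof}
1. Let $Y$ be the local scheme of $\af^1_K$ at $0$. Excision gives a triangle
$$K_+\{1\}\to K(t)_+\to Y_+\to K_+\wedge T.$$
The last arrow factors through the zero map $K_+\wedge\af^1_+\to K_+\wedge T$. So the first arrow splits. Now twist and iterate.

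2. Passing to retracts, we may take $j=0$ and $g=X_+$. Let $F$ be the Nisnevich sheafification of the presheaf of suspension spectra represented by $X$. Its negative homotopy sheaves vanish. Colimits of spectra preserve cartesian squares, so $|F(-\times\Delta^\bullet)|$ is again a sheaf by (F1). By (F3) it is therefore the object $X_+$ of $\sh$. Hence
$$\map(K_+,X_+)=|F(\Delta^\bullet_K)|,$$
where $F(\Delta^n_K)$ is the colimit of the $F(U\times\Delta^n)$ over the affine open subsets $U\neq\emptyset$ of a model of $K$. By (F2) the spectrum $F(\Delta^n_K)[n]$ is connective. The $n$-th layer of the skeletal filtration of $|F(\Delta^\bullet_K)|$ is a retract of this spectrum, and the assertion follows.
\end{proof}

\section{Weight structures on categories of pro-objects}\label{sws}

In this section $\cc$ may be any small stable $\infty$-category generated, as a thick subcategory of itself, by a set $\cg$. We construct a weight structure on $\gd=\operatorname{Pro}(\cc)$ in \S\ref{sex}, and study its towers in \S\ref{stow}.

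\subsection{Construction}\label{sex}

Define
\begin{align*}
\gd_{w\le0}&=\{M:\map(M,g)\text{ is connective for all }g\in\cg\},\\
\gd_{w\ge0}&=\{N:\map(M,N)\text{ is connective for all }M\in\gd_{w\le0}\}.
\end{align*}
Their shifts by $[p]$ are denoted by $\gd_{w\le p}$ and $\gd_{w\ge p}$, and the intersection of these by $\gd_{w=p}$. The \emph{heart} is $\gd_{w=0}$.

Clearly $\cg\subset\gd_{w\ge0}$, and both classes are stable under retracts and extensions. Also $\gd_{w\le0}\subset\gd_{w\le1}$ and $\gd_{w\ge1}\subset\gd_{w\ge0}$, and we have the \emph{orthogonality} relation $[\gd_{w\le0},\gd_{w\ge1}]=0$. The only remaining axiom of a weight structure is the first assertion below.

\begin{pr}\label{pws}
1. Each $M\in\gd$ fits into a triangle $L\to M\to A$ with $L\in\gd_{w\le0}$ and $A\in\gd_{w\ge1}$.

2. Both classes are stable under products, and $\bigcap_p\gd_{w\le p}=0$.

3. $\gd_{w\ge p}$ consists of the retracts of limits of towers $\dots\to A_1\to A_0=0$ whose fibres are products of objects $g[i]$ with $g\in\cg$ and $i\ge p$.
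\end{pr}
\begin{proof}
Stability under products is clear, since $\map(-,g)$ turns products into sums. An object of $\bigcap_p\gd_{w\le p}$ has no non-zero maps to $\cc$, so it is zero. This proves 2.

Apply $\map(L,-)$, for $L\in\gd_{w\le p}$, to a tower as in 3. We get a tower of connective spectra whose maps are surjective on $\pi_0$. Its limit is connective by the Milnor sequence. Thus $\varprojlim A_n\in\gd_{w\ge p}$.

Given $M$, put $L_0=M$. Let $L_{n+1}$ be the fibre of $L_n\to P_n=\prod g[i]$, where the product runs over all homotopy classes of maps $L_n\to g[i]$ with $g\in\cg$ and $i\ge1$. For $L=\varprojlim L_n$ and $i\ge1$ we have $[L,g[i]]=\varinjlim[L_n,g[i]]=0$. So $L\in\gd_{w\le0}$. The cofibre $A$ of $L\to M$ is the limit of the tower $M/L_n$, whose fibres are the $P_n$. This proves 1. If $M\in\gd_{w\ge1}$, then $L\to M$ is zero and $M$ is a retract of $A$. This completes the proof of 3.
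\end{proof}

\begin{rema}
In the motivic case, assertion 3 identifies $\gd_{w\ge0}$ with the ``coenvelope'' used in \cite{b13}. The latter is stable under products, extensions and $[1]$, and hence under retracts by the Eilenberg swindle.
\end{rema}

\subsection{Weight towers and spectral sequences}\label{stow}

A \emph{weight (Postnikov) tower} for $M$ is a sequence $\dots\to M_{p-1}\to M_p\to\cdots$ of objects over $M$ with $M_p\in\gd_{w\le p}$ and $M/M_p\in\gd_{w\ge p+1}$. Every $M$ has one: choose each $M_p$ by Proposition \ref{pws}(1), and lift $M_{p-1}\to M$ to $M_p$ by orthogonality.

Put $Q_p=M/M_{p-1}$ and $\Gamma_p=M_p/M_{p-1}$. There are triangles
\begin{equation}\label{etri}
\Gamma_p\xrightarrow{\ \iota\ }Q_p\xrightarrow{\ \rho\ }Q_{p+1}\xrightarrow{\ \partial\ }\Gamma_p[1],
\end{equation}
and stability under extensions gives $\Gamma_p\in\gd_{w=p}$. The objects $G_p=\Gamma_p[-p]$ form a complex with differential $d=\partial\iota$.

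Let $H$ be a cohomological functor on $\gd$, and write $H^n(M)=H(M[-n])$. Then \eqref{etri} gives an exact couple with $D_1^{pq}=H^{p+q}(Q_p)$ and $E_1^{pq}=H^q(G_p)$. Its derived couple has $D_2=\operatorname{Im}\rho^*$, and its three maps are
\begin{equation}\label{ecouple}
x\mapsto\rho^*x,\qquad\rho^*x\mapsto[\iota^*x],\qquad[z]\mapsto\partial^*z.
\end{equation}

\begin{pr}\label{ptow}
1. The derived couple is independent of the tower up to canonical isomorphism, and it is functorial in $M$ and $H$. The spectral sequence converges to $H^*(M)$ if $M$ is \emph{bounded}, that is, lies in $\gd_{w\ge -n}\cap\gd_{w\le n}$ for some $n$.

2. Suppose that $M\in\gd_{w=0}$ and $M_p=0$ for $p<0$. Then there are objects $N_0=M,N_1,\dots$ of the heart and isomorphisms $G_p\cong N_p\oplus N_{p+1}$ under which $d:G_{p+1}\to G_p$ is the projection onto $N_{p+1}$ followed by its inclusion.
\end{pr}
\begin{proof}
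1. Take $f:M\to M'$ and any towers for $M$ and $M'$. By orthogonality $f$ extends to maps $f_p:Q_p\to Q'_p$, and its extension $Q_{p-1}\to Q'_p$ is unique. Hence $f_p\rho=\rho f_{p-1}$. Complete the $f_p$ to morphisms of the triangles \eqref{etri} by maps $\gamma_p:\Gamma_p\to\Gamma'_p$. It suffices to show that for $f=0$ any such choice induces zero on the derived couples.

In this case $f_p\rho=\rho f_{p-1}=0$ by uniqueness, which settles $D_2$. It also shows that $f_p$ factors through $\partial:Q_p\to\Gamma_{p-1}[1]$. Any map from $\gd_{w=p}$ to $Q'_p$ lifts along $\iota$, so $f_p=\iota a\partial$ for some $a$. Then $\iota(\gamma_p-ad)=0$, so $\gamma_p-ad$ factors through $Q'_{p+1}[-1]$. Lifting along $\iota$ again, we get $\gamma_p=ad+db$ for some $b$. This settles $E_2$.

A bounded $M$ has a tower with $M_p=0$ for $p\ll0$ and $M_p=M$ for $p\gg0$, whence the convergence.

2. For $p\ge0$ the object $Q_p$ is an extension of $M$ and $M_{p-1}[1]$, so it lies in $\gd_{w\le p}$. Thus $N_p=Q_p[-p]$ belongs to the heart. By orthogonality $\rho=0$, and the triangles \eqref{etri} split.
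\end{proof}

\section{Pro-spectra and the Gersten weight structure}\label{sger}

We return to the motivic $\cc$ and $\cg$; the corresponding $w$ is the \emph{Gersten weight structure}. We prove (A) in \S\ref{sgw}, and the part of (C) concerning pro-spectra in \S\ref{sds}.

\subsection{Weights of pro-schemes, and the heart}\label{sgw}

\begin{theo}\label{tgw}
The following hold for all $j\ge0$.
\begin{enumerate}
\item $K_+\{j\}\in\gd_{w=0}$ for every function field $K/k$.

\item For a pro-scheme $Y$, the objects $Y_{p+}\{j\}$ form a weight tower for $Y_+\{j\}$. In particular, $Y_+\{j\}$ has weights between $0$ and $\dim Y$, and all objects of $\cc$ are bounded.

\item If $Y'\subset Y$ are pro-schemes and all points of $Y\sm Y'$ have codimension at least $r$, then $(Y/Y')\{j\}\in\gd_{w\ge r}$.

\item If $S$ is primitive or semi-local, then $S_+\{j\}\in\gd_{w=0}$.

\item The heart consists of the retracts of products $\prod_i K_{i+}\{j_i\}$, where the $K_i$ are function fields. One may take all $j_i=0$.
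\end{enumerate}
\end{theo}
\begin{proof}
1. Lemma \ref{lfield}(2) says that $K_+\{j\}\in\gd_{w\le0}$. We prove the other bound for all $j$ at once, by induction on the transcendence degree. Let $X$ be a smooth model of $K$. By Lemma \ref{lcon}, $X/\spe K$ is a finite iterated extension of products of objects $k(x)_+\{p\}[p]$ with $p\ge1$. The inductive hypothesis gives $(X/\spe K)\{j\}\in\gd_{w\ge1}$. So both outer terms of the triangle $(X/\spe K)\{j\}[-1]\to K_+\{j\}\to X_+\{j\}$ lie in $\gd_{w\ge0}$.

2. The tower is finite, and its $p$-th layer lies in $\gd_{w=p}$ by assertion 1 and Lemma \ref{lcon}. For the last claim, note that the bounded objects form a thick subcategory.

3. Here $Y'_{r-1}=Y_{r-1}$. So $Y/Y'$ is the cofibre of $Y'/Y'_{r-1}\to Y/Y_{r-1}$, and assertion 2 applies.

4. By assertion 2 it suffices to show that each $\phi:S_+\{j\}\to g[i]$ with $g\in\cg$ and $i>0$ is zero. Extend $\phi$ to $X_+\{j\}$ for an affine neighbourhood $X$ of $S$. By assertion 1 the extension vanishes at the generic point, and hence on a dense open $U$. So it factors through $(X/U)\{j\}$, and $\phi=0$ by Corollary \ref{cmove}.

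5. These retracts lie in the heart by assertion 1. Conversely, let $M\in\gd_{w=0}$. Let $M\to P$ be the product of all homotopy classes of maps from $M$ to objects $K_+\{j\}$, and let $F$ be its fibre. For $g=X_+\{j\}\in\cg$ and $i\ge0$ consider the exact sequence
$$[P,g[i]]\to[M,g[i]]\to[F,g[i]]\to[P,g[i+1]]=0.$$
The first arrow is onto. Indeed, its target is zero for $i>0$; and any map $M\to X_+\{j\}$ lifts to $k(X)_+\{j\}$ by assertion 3 and orthogonality. Thus $F\in\gd_{w\le-1}$. So $F\to M$ is zero, and $M$ is a retract of $P$. Lemma \ref{lfield}(1) removes the twists.
\end{proof}

\subsection{Direct summand results}\label{sds}

\begin{theo}\label{tds}
Let $S$ be primitive or semi-local.

1. For any dense pro-scheme $S'\subset S$ we have $S'_+\cong S_+\oplus(S/S')[-1]$. The projection onto $S_+$ is induced by the inclusion.

2. If $S'=S\sm Z$, where $Z$ is closed and essentially smooth of pure codimension $c>0$, then $S'_+\cong S_+\oplus Z_+\{c\}[c-1]$.

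3. The complex of the coniveau tower of $S$, whose terms are $G_p=\prod_{x\in S^{(p)}}k(x)_+\{p\}$, splits as in Proposition \ref{ptow}(2), with $N_0=S_+$.

4. If $K'$ is the residue field of a geometric valuation of rank $r$ on a function field $K$, then $K'_+\{r\}$ is a retract of $K_+$.
\end{theo}
\begin{proof}
1. The map $S_+\to S/S'$ is zero by Theorem \ref{tgw}(3,4) and orthogonality.

2. A finitely generated projective module of constant rank over a quotient of a semi-local or primitive ring is free (for primitive rings see \cite[Theorems 2.4 and 4.6]{wal}). So the normal bundle of $Z$ is trivial, and we combine assertion 1 with purity.

3. Proposition \ref{ptow}(2) applies by Theorem \ref{tgw}(2,4).

4. The valuation is a composite of $r$ divisorial ones, so we may take $r=1$. Its ring is then a local ring of a smooth variety. Apply assertion 2 to the closed point.
\end{proof}

\section{On cohomology and coniveau spectral sequences}\label{scoh}

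Here we complete the proofs of (B) and (C). General theories are treated in \S\ref{sext}, and representable ones in \S\ref{st}.

\subsection{Functoriality and splitting for extended theories}\label{sext}

Let $H$ be a cohomological functor from $\cc$ to an abelian category $\au$ satisfying AB5. Extend it to $\gd$ by $H(\varprojlim M_i)=\varinjlim H(M_i)$. On pro-schemes this is the usual definition. Each triangle in $\gd$ is a cofiltered limit of triangles in $\cc$, so the extension is cohomological. It turns products into sums.

\begin{theo}\label{tcoh}
1. Each $M\in\gd$ has a spectral sequence that is functorial in $M$ and $H$ from $E_2$ on. It converges to $H^*(M)$ for bounded $M$, in particular for $M\in\cc$. For $M=X_+$ with $X$ smooth, it is the classical coniveau spectral sequence
$$E_1^{pq}=\bigoplus_{x\in X^{(p)}}H^q(k(x)_+\{p\})\Longrightarrow H^{p+q}(X_+).$$

2. Let $S$ be primitive or semi-local. Then $H(S_+)\to H(S'_+)$ is a split monomorphism for every dense pro-scheme $S'\subset S$. The Cousin complex $E_1^{\bullet,q}$ of $S$ is isomorphic to a split complex
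$$H^q(S_+)\oplus A^1\to A^1\oplus A^2\to A^2\oplus A^3\to\cdots.$$
The decompositions in Theorem \ref{tds}(2,4) also hold in cohomology. All these splittings can be chosen naturally in $H$.
\end{theo}
\begin{proof}
1. Apply Proposition \ref{ptow}(1). By Theorem \ref{tgw}(2) we may use the coniveau tower for $X_+$. Then $H^n(Q_p)=\varinjlim_Z H^n(X/(X\sm Z))$, where $Z$ runs over the closed subsets of codimension at least $p$. So our exact couple is the direct limit of the exact sequences of cohomology with supports. This is the definition of the coniveau couple \cite[\S1]{chk}.

2. Apply $H$ to Theorem \ref{tds}.
\end{proof}

\subsection{Comparison with the homotopy $t$-structure}\label{st}

The homotopy $t$-structure on $\sh$ is the one generated by $\cg$. We index it homologically. Thus the objects $\ce\ge0$ form the closure of $\cg$ under colimits and extensions, while $\ce\le0$ means that $\pi_n\map(g,\ce)=0$ for all $n>0$ and $g\in\cg$.

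For $M=\varprojlim M_i$ with $M_i\in\cc$, put
$$\Phi(M,\ce)=\varinjlim\map(M_i,\ce),\qquad h_n(M,\ce)=\pi_n\Phi(M,\ce).$$
Then $h_0(-,\ce)$ is the extension of the theory represented by $\ce$. The functor $\Phi$ is exact in each variable. It preserves colimits in $\ce$, and turns cofiltered limits in $M$ into colimits.

\begin{lem}\label{lort}
1. $h_n(M,\ce)=0$ if $M\in\gd_{w\le p}$, $\ce\ge q$ and $n<q-p$.

2. $h_n(M,\ce)=0$ if $M\in\gd_{w\ge p}$, $\ce\le q$ and $n>q-p$.

3. An object $M\in\cc$ satisfies $M\ge r$ if and only if $M\in\gd_{w\ge r}$. In that case any map $X_+\to M$, with $X$ smooth, vanishes on an open subset whose complement has codimension at least $r$.
\end{lem}
\begin{proof}
Take $p=q=0$. Assertion 1 holds for $\ce\in\cg$ by definition, and it is preserved by colimits and extensions in $\ce$. Assertion 2 holds for $M\in\cg$ by definition, and follows in general from Proposition \ref{pws}(3).

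For $M\in\cc$ we have $\Phi(-,M)=\map(-,M)$ and $\Phi(M,-)=\map(M,-)$. So 1 and 2 give the two implications in 3. Lastly, a map $X_+\to M$ vanishes on $X_{r-1}$ by orthogonality, and hence on a neighbourhood of $X_{r-1}$.
\end{proof}

Write $\ce_q=\tau_{\ge q}\ce$ and $\cf_q=\ce_q/\ce_{q+1}$.

\begin{theo}\label{tcomp}
For $H=h_0(-,\ce)$ and any $M\in\gd$, the derived couple \eqref{ecouple} is isomorphic to the exact couple $(h_*(M,\ce_q),h_*(M,\cf_q))$ of the $t$-truncations of $\ce$. The isomorphism is natural in $M$ and $\ce$.
\end{theo}
\begin{proof}
Put $n=q-p$. Each injectivity or surjectivity claim below comes from a long exact sequence and Lemma \ref{lort}(1,2).

\emph{The $D$-terms.} The diagram
$$\begin{CD}
h_n(Q_p,\ce_q)@>{\text{onto}}>>h_n(Q_{p-1},\ce_q)@>{\cong}>>h_n(M,\ce_q)\\
@V{\cong}VV @VV{\text{injective}}V\\
h_n(Q_p,\ce)@>{\rho^*}>>h_n(Q_{p-1},\ce)
\end{CD}$$
identifies $\operatorname{Im}\rho^*$ with $h_n(M,\ce_q)$.

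\emph{The $E$-terms.} We have $h_n(\Gamma_p,\ce)\cong h_n(\Gamma_p,\ce_q)\cong h_n(\Gamma_p,\cf_q)$, compatibly with $d$. The map $\iota^*:h_n(Q_p,\cf_q)\to h_n(\Gamma_p,\cf_q)$ is injective. Since the same holds for $p+1$, its image is the group of cocycles. The quotient by the coboundaries is therefore $h_n(Q_{p-1},\cf_q)\cong h_n(M,\cf_q)$.

These identifications are natural. They are induced by the maps of the two towers, so they respect the first two maps in \eqref{ecouple}.

\emph{The boundary map.} Let $R$ be the cofibre of $\Phi(Q_{p+1},\ce_{q+1})\to\Phi(Q_p,\ce_q)$. It maps to $\Phi(\Gamma_p,\ce_q)$ and to $\Phi(Q_p,\cf_q)$, and the two composites to $\Phi(\Gamma_p,\cf_q)$ agree. The fibre of the second map is $\Phi(\Gamma_p,\ce_{q+1})$, so $\pi_nR\cong h_n(Q_p,\cf_q)$. Hence every cocycle $z$ lifts to $\pi_nR$. Let $y\in h_{n-1}(Q_{p+1},\ce_{q+1})$ be the boundary of this lift. By naturality of boundaries, the image of $y$ in $h_{n-1}(Q_{p+1},\ce)$ is $\partial^*z$, and its image in $h_{n-1}(M,\ce_{q+1})$ is the boundary of $[z]\in h_n(M,\cf_q)$. These two images correspond under the diagram above, taken for $(p+2,q+1)$.
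\end{proof}

\section{The $T$-spectral and module versions}\label{svar}

It remains to prove (D). This requires no further geometry.

\subsection{Modules over a connective ring spectrum}

Call an object of $SH(k)$ connective if it lies in the closure of the $\Sigma^\infty_TX_+\{j\}$, $j\in\z$, under colimits and extensions. Let $A$ be a connective commutative algebra in $SH(k)$. Let $\cc_A$ be the category of compact $A$-modules, put $\gd_A=\operatorname{Pro}(\cc_A)$, and let $\cg_A$ consist of the modules $A\wedge\Sigma^\infty_TX_+\{j\}$ with $X$ smooth and connected and $j\in\z$.

The sphere spectrum gives $SH(k)$. The plus summand of the sphere with $2$ inverted gives $SH^+(k)$. One can also take $A=MGL$, which is connective by \cite[Corollary 3.9]{hoy}.

\begin{theo}\label{tvar}
The results of \S\S\ref{sws}--\ref{scoh} hold for $\cc_A$, $\gd_A$ and $\cg_A$, with all twists $j\in\z$ allowed, except that the twists must be kept in Theorem \ref{tgw}(5). The functors $\{j\}$ preserve weights.
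\end{theo}
\begin{proof}
The last claim holds because $\{j\}$ is an autoequivalence that permutes $\cg_A$. The functor $\cc\to\cc_A$ extends to an exact functor $\gd\to\gd_A$ that commutes with limits and twists. It transports purity, Lemma \ref{lcon} and Corollary \ref{cmove}. The only other input to our proofs was Lemma \ref{lfield}(2), so we check its analogue.

For $M,N\in\cc$, the spectrum of maps between their images in $SH(k)$ is $\varinjlim_n\map(M\{n\},N\{n\})$; see \cite[Theorem 5.2]{voe}. So for $j,m\in\z$ the spectrum of $T$-stable maps from $K_+\{j\}$ to $X_+\{m\}$ is
$$\varinjlim_n\map(K_+\{j+n\},X_+\{m+n\}),$$
which is connective. Passing to colimits and extensions, we see that $\Phi(K_+\{j\},\ce)$ is connective for every connective $\ce\in SH(k)$. Take $\ce=A\wedge\Sigma^\infty_TX_+\{m\}$ and use the adjunction between the free module functor and the forgetful functor.
\end{proof}

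\begin{rema}
Take $A$ to be the sphere spectrum. Then primitive schemes lie in the heart for $SH(k)$. By Lemma \ref{lort}(1), $h_n(S_+\{j\},\ce)=0$ for all primitive $S$, connective $\ce$, $j\in\z$ and $n<0$. Together with Theorem \ref{tvar}, this is the conjecture of \cite[Remark 6.1.3(3)]{b13}.
\end{rema}

\end{document}
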